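\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\Pos}{\overline{\{u>0\}}}

\title[The rate of tangential touch]{The rate of tangential touch in the fully nonlinear Alt-Phillips problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the rate at which the free boundary in the Alt-Phillips problem approaches a flat fixed boundary with zero data. The touch is tangential for every $\gamma\in(0,2)$. Its modulus is a power of $1/|\log r|$ for $\gamma>2/3$, is $e^{-c\sqrt{|\log r|}}$ for $\gamma=2/3$, and is a power of $r$ for $\gamma<2/3$. The exponents are optimal.

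The operator may be nonconvex, provided it is close to the Laplacian at small scales. For $\gamma<1$ we show that uniform ellipticity alone is not enough.
\end{abstract}
\maketitle

\section{Introduction}

Let $n\ge2$ and $\gamma\in(0,2)$. Write $x=(x',x_n)$ and $B_r^+=B_r\cap\{x_n>0\}$. This paper concerns the \emph{fully nonlinear Alt-Phillips problem} near a fixed boundary:
\begin{equation}\label{ap}
\begin{cases}
F(D^2u)=\gamma u^{\gamma-1}&\text{in }B_1^+\cap\{u>0\},\\
u\ge0,\quad u\in C^1(B_1^+),\\
u=0&\text{on }B_1\cap\{x_n=0\}.
\end{cases}
\end{equation}
Solutions are continuous up to $\{x_n=0\}$, and the equation holds in the viscosity sense. The operator satisfies
\begin{equation}\label{ell}
F(0)=0,\qquad \Lambda^{-1}\|P\|\le F(M+P)-F(M)\le\Lambda\|P\|\quad\text{for }P\ge0.
\end{equation}
The $C^1$ requirement encodes the condition $\nabla u=0$ on the \emph{free boundary}
$$\Gamma(u):=\partial\{u>0\}\cap\{x_n>0\}.$$
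It is automatic for viscosity solutions of $F(D^2u)=\gamma u^{\gamma-1}\chi_{\{u>0\}}$ when $\gamma\ge1$. It also holds for nonnegative minimizers of $\int|\nabla u|^2/2+u^\gamma$, which solve \eqref{ap} with the Laplacian \cite{P,AP}. We ask how fast $\Gamma(u)$ flattens at a point where it reaches $\{x_n=0\}$.

\medskip
For the obstacle problem ($\gamma=1$), the touch is tangential by the work of Uraltseva \cite{U} and Shahgholian-Uraltseva \cite{SU}. The free boundary is $C^1$ there, but in general not $C^{1,\mathrm{Dini}}$; see \cite[Chapter 8]{PSU}. Indrei-Minne \cite{IM} and Indrei \cite{I} extended tangential touch to convex operators. For the Bernoulli problem ($\gamma=0$), tangential touch is studied in \cite{KKS}, and Chang-Lara and Savin \cite{CS} proved $C^{1,1/2}$ regularity.

The closest result is due to Wang and Yu \cite{WaY}. For $\gamma\in(1,2)$ and convex $C^1$ operators, they proved that $\Gamma(u)\subset\{x_n\le\sigma(|x|)|x|\}$ for some modulus of continuity $\sigma$. Their modulus comes from compactness and is not explicit, and they left the range $\gamma\in(0,1)$ open. For the interior theory with nonlinear operators, see Wu-Yu \cite{WuY} and Zahl \cite{Z}.

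\medskip
Here we treat all $\gamma\in(0,2)$ and identify the modulus. Set
$$\beta=\frac2{2-\gamma},\qquad \alpha_*=\frac{2-3\gamma}{4-2\gamma},\qquad F_r(M)=r^{2-\beta}F(r^{\beta-2}M).$$
Let $\cF_\delta$ be the class of operators that satisfy \eqref{ell} and
\begin{equation}\label{close}
|F(M)-F(M')-\tr(M-M')|\le\delta\|M-M'\|\quad\text{if }\ \delta\le\|M\|,\|M'\|\le1/\delta.
\end{equation}

\begin{theorem}\label{main}
Let $\gamma\in(0,2)$. If $\gamma<2/3$, fix $\alpha\in(0,\alpha_*)$. There are universal constants $\delta,c,C>0$ with the following property. Suppose that $F_r\in\cF_\delta$ for all $0<r\le r_0$, where $r_0\le1$. If $u$ solves \eqref{ap} and $0\in\overline{\Gamma(u)}$, then
$$\Gamma(u)\cap B_{cr_0}\subset\{x_n\le C\sigma(|x|/r_0)\,|x|\},$$
where
$$\sigma(r)=\begin{cases}|\log r|^{-\frac{2-\gamma}{3\gamma-2}}&\text{if }2/3<\gamma<2,\\[2pt]
e^{-c\sqrt{|\log r|}}&\text{if }\gamma=2/3,\\[2pt]
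r^\alpha&\text{if }0<\gamma<2/3.\end{cases}$$
\end{theorem}

Universal constants depend only on $n$, $\gamma$, $\Lambda$ and $\alpha$. The hypothesis on $F$ holds in each of the following cases.
\begin{itemize}
\item $\gamma\in(1,2)$ and $F$ is $C^1$ near $0$, normalized by a linear change of variables so that $DF(0)=\tr$. This includes all operators in \cite{WaY}, and convexity is not needed.
\item $\gamma\in(0,2)$ and $F-\tr$ has Lipschitz constant at most $\delta$. This includes the Laplacian, and Pucci operators with ellipticity constants close to $1$.
\item $\gamma\in(0,1)$ and $DF(M)\to\tr$ as $\|M\|\to\infty$.
\end{itemize}

The rates are sharp already for the Laplacian.

\begin{theorem}\label{sharp}
Let $F=\tr$. If $\gamma<2/3$, fix $\alpha>\alpha_*$. There are a solution of \eqref{ap} and points $x^k\in\Gamma(u)$, $x^k\to0$, such that, with $r_k=|x^k|$,
$$\frac{x^k_n}{r_k}\ge\begin{cases}c\,|\log r_k|^{-\frac{2-\gamma}{3\gamma-2}}&\text{if }\gamma>2/3,\\[2pt]
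e^{-C\sqrt{|\log r_k|}}&\text{if }\gamma=2/3,\\[2pt]
c\,r_k^\alpha&\text{if }\gamma<2/3.\end{cases}$$
\end{theorem}

In particular, the optimal modulus for the classical obstacle problem is $1/|\log r|$. For $\gamma<1$, some hypothesis on $F$ beyond ellipticity is necessary.

\begin{theorem}\label{counter}
Let $\gamma\in(0,1)$ and $n\ge3$. There are a positively homogeneous, uniformly elliptic operator $F$ and a $\beta$-homogeneous solution of \eqref{ap} whose free boundary contains a ray from the origin into $\{x_n>0\}$.
\end{theorem}

Some questions remain. We do not reach the endpoint $\alpha=\alpha_*$. For $\gamma=1$ our rate requires \eqref{close}, while the qualitative result of \cite{I} holds for convex operators. Finally, we do not know whether the operator in Theorem \ref{counter} can be taken convex.

\medskip
As in \cite{WaY}, we begin by classifying global solutions for the Laplacian. The argument there uses $\gamma>1$. We replace it by an integral identity, in the spirit of Obata \cite{O}, which holds for every $\gamma$ and needs no minimality.

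The rate comes from an improvement of flatness, using the compactness method of De Silva \cite{D}. The linearized operator is the degenerate one of De Silva-Savin \cite{DS}. For $\gamma<2/3$ the fixed boundary acts as a thin obstacle, as it does in \cite{CS}. For $\gamma\ge2/3$ it has zero capacity, and tilted one-dimensional solutions are neutral to first order. The fixed boundary then acts through a small flux, and this flux reduces the tilt from one scale to the next.

\medskip
Section 2 collects notation and linear theory, and Section 3 contains the basic estimates. Global solutions are classified in Section 4, and barriers are built in Section 5. Theorems \ref{main} and \ref{sharp} are proved in Sections 6 and 7, and Theorem \ref{counter} in Section 8.

\section{Preliminaries}

\subsection{Notation}
We write $f(u)=\gamma u^{\gamma-1}$ and
$$s=2\beta-2=\frac{2\gamma}{2-\gamma},\qquad \cC_r=\{|x'|<r,\ 0<x_n<r\}.$$
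Thus $s\ge1$ exactly when $\gamma\ge2/3$. Also $s-1=\frac{3\gamma-2}{2-\gamma}$ and $\alpha_*=\frac{1-s}2$. Balls in $\R^{n-1}$ are denoted by $B_r'$, and $\simeq$ means comparable up to universal constants. If $u$ is a solution for $F$, then $u_r(x)=r^{-\beta}u(rx)$ is a solution for $F_r$.

\subsection{One-dimensional solutions}
The profile for the Laplacian is $U_*(t)=(\sqrt2\,t_+/\beta)^\beta$. For a general $F$, let $q\in\R^{n-1}$ with $|q|\le1$, and let $\nu=(q,1)$. Define $g_q\simeq f$ by $F(g_q(\xi)\,\nu\otimes\nu)=f(\xi)$, and define $U_q$ by
$$U_q^{-1}(\xi)=\int_0^\xi\Big(2\int_0^yg_q\Big)^{-1/2}dy .$$
Then $F(U_q''\,\nu\otimes\nu)=f(U_q)$ for $t>0$, and
$$U_q\simeq t^\beta,\qquad U_q'\simeq t^{s/2},\qquad U_q''\simeq t^{s/2-1}.$$
Suppose $F\in\cF_\delta$ and $\delta,q,q'\to0$. Then $U_q\to U_*$, and
\begin{equation}\label{tilt}
U_q^{-1}-U_{q'}^{-1}=o(|q-q'|)\quad\text{uniformly on bounded sets.}
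\end{equation}
Indeed, $|g_q-g_{q'}|\le C|q-q'|f$ by \eqref{ell}. On compact subsets of $(0,\infty)$ this difference is $o(|q-q'|)$, by \eqref{close} and $\tr(\nu\otimes\nu)=1+|q|^2$. So \eqref{tilt} follows by dominated convergence.

\subsection{The linearized problems}
Let $\cL=\Delta+\frac s{x_n}\partial_n$. This operator annihilates $x_n^{1-s}$ and $|x-(y',0)|^{2-n-s}$.

\begin{lemma}[\cite{DS}]\label{neu}
Let $s\ge1$. If $\cL\phi=0$ and $|\phi|\le1$ in $\cC_{1/2}$, then
$$|\phi-a-p\cdot x'|\le C|x|^{1+\alpha_0}$$
with $|a|+|p|\le C$ and a universal $\alpha_0>0$.
\end{lemma}

For $s<1$ we need weak solutions of the thin obstacle problem
\begin{equation}\label{thin}
\cL\Phi=0\ \text{ in }B_1^+,\qquad \Phi\le0,\quad\mu\ge0,\quad\mu\Phi=0\ \text{ on }\{x_n=0\},
\end{equation}
where $\mu=\lim_{x_n\to0}x_n^s\Phi_n$. We use the following facts from \cite{CSS}; see also \cite{BBG}.
\begin{itemize}
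\item The functions $\Phi$ and $x_n^s\Phi_n$ are H\"older continuous up to $\{x_n=0\}$, and $\Phi(\cdot,0)\in C^{1,\alpha_*}$. The local estimates depend only on $\sup|\Phi|$.
\item Near boundary points where $\Phi<0$, the even extension of $\Phi$ is smooth.
\item For $n=2$ there is a solution $\Phi_0$, homogeneous of degree $1+\alpha_*$, with $\Phi_0(x_1,0)<0$ for $x_1<0$ and $\mu>0$ for $x_1>0$. Every solution uniformly close to $\Phi_0$ in $B_1^+$ is nondecreasing in $x_1$ in $B_{1/2}^+$.
\end{itemize}

\begin{lemma}\label{thinlem}
Let $s<1$ and let $\Phi$ solve \eqref{thin}.

\textup{(a)} If $\Phi(0)=\mu(0)=0$, then $|\Phi|\le C|x|^{1+\alpha_*}\sup|\Phi|$.

\textup{(b)} Let $n=2$ and $|\Phi-\Phi_0|\le\tau$, with $\tau$ small. There is $z$, tending to $0$ with $\tau$, such that $\Phi(\cdot,0)<0$ on $(-\frac12,z)$ and $\mu>0$ on $(z,\frac12)$. If $\Phi(0)=\mu(0)=0$, then
$$|\Phi-a\Phi_0|\le C\tau|x|^{1+\alpha_1},\qquad|a-1|\le C\tau,$$
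for some $a$ and a universal $\alpha_1>\alpha_*$.
\end{lemma}

\begin{proof}
(a) The trace has a maximum at $0$, so it is $O(|x'|^{1+\alpha_*})$. We have $1-s<1+\alpha_*<2-s$. Hence the Poisson formula for $\cL$ gives $\Phi=a\,x_n^{1-s}+O(|x|^{1+\alpha_*})$, and $a=0$ because $\mu(0)=0$.

(b) The first claim follows from $\partial_1\Phi\ge0$ and the Hopf lemma for $\partial_1\Phi$. If $\Phi(0)=\mu(0)=0$, then $z=0$. So $\Phi-\Phi_0$ solves a linear problem, with a Neumann condition for $x_1<0$ and a Dirichlet condition for $x_1>0$. Separate variables. By (a), no homogeneity below $1+\alpha_*$ occurs, and the angular eigenvalues are simple and discrete.
\end{proof}

\section{Growth and nondegeneracy}

In this section $F$ is any operator satisfying \eqref{ell}. The estimates are of a familiar type \cite{P,WuY,WaY}, but we need them for all $\gamma$ and without convexity.

\begin{lemma}\label{harnack}
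\textup{(a)} Let $u$ be a solution in $B_R(z)$, with $r\le R\le4r$. Suppose $u\ge Kr^\beta$ in $B_r(z)$, where $K$ exceeds a universal constant. Then $u\ge cKr^{\beta-1}(R-|x-z|)$ in $B_R(z)$.

\textup{(b)} If $u$ is a solution in $B_{2r}(z)$, then $u(z)\le C(u(x)+r^\beta)$ for $x\in B_r(z)$.
\end{lemma}

\begin{proof}
(a) Take $r=1$ and $z=0$, and let $\gamma_1=\min\{\gamma,1\}$. Put $Y(t)=a(e^{Ct}-1+t^{1+\gamma_1})$, with $C$ large and $a=cK$ so small that $Y(3)<K$. On $(0,3]$,
$$\Lambda^{-1}Y''-\Lambda Y'\ge c\,a\,t^{\gamma_1-1},\qquad f(Y)\le Ca^{\gamma-1}t^{\gamma_1-1}.$$
For large $K$, the function $Y(R'-|x|)$ is therefore a strict subsolution in $\{1<|x|<R'\}$. Increase $R'$ from $1$ to $R$. This barrier cannot touch $u$ from below in the annulus or on $\{|x|=1\}$. It cannot touch on $\{|x|=R'\}$ either, since $Y'(0)>0$ and $\nabla u$ vanishes at zeros of $u$.

(b) Suppose $u(z)\ge Kr^\beta$ with $K$ large. Let $d\le r$ be maximal such that $u\ge d^\beta$ in $B_d(z)$. In this ball $0\le f(u)\le2d^{-2}u$, so the Krylov-Safonov inequality gives $u\ge cu(z)$ in $B_{d/2}(z)$. By (a), $u\ge c'u(z)>d^\beta$ on $\overline{B_d(z)}$. Hence $d=r$, and the claim follows.
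\end{proof}

For $x\in B_{1/2}^+$ with $u(x)>0$, let $d=c\min\{u(x)^{1/\beta},x_n\}$. By (b), $u\simeq u(x)$ in $B_d(x)$. Interior estimates then give
\begin{equation}\label{grad}
|\nabla u|\le Cu/d\le C(u^{\gamma/2}+u/x_n),\qquad\text{and}\quad|D^2u|\le Cu/d^2\ \text{ if }F=\tr.
\end{equation}

\begin{lemma}\label{growth}
\textup{(a)} Let $x_0\in\Pos$. Suppose $u$ vanishes on the part of the boundary of its domain that lies in $B_{2r}(x_0)$. Then $\sup_{B_r(x_0)}u\ge cr^\beta$.

\textup{(b)} If $u$ solves \eqref{ap} and $0\in\overline{\Gamma(u)}$, then $u\le Cx_n|x|^{\beta-1}$ in $B_c^+$.
\end{lemma}

\begin{proof}
(a) By continuity we may assume $u(x_0)>0$. Suppose $u^{2/\beta}-c|x-x_0|^2$ has a positive interior maximum $m$. There $u$ is touched from above by $\Psi=(m+c|x-x_0|^2)^{\beta/2}$. But $\|D^2\Psi\|\le Cc\,\Psi^{\gamma-1}$, which is impossible for small $c$. So the maximum is attained on $\partial B_r(x_0)$.

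(b) Suppose $u(re_n)\ge Kr^\beta$ with $K$ large. By Lemma \ref{harnack}, $u>0$ in $B_r((z',r))$ whenever $|z'|\le r/4$. This contradicts $0\in\overline{\Gamma(u)}$, so $u(re_n)\le Cr^\beta$. Harnack chains now give $u\le Cr^\beta(r/x_n)^N$ in $B_{4r}^+$, with $N$ universal.

Extended by zero, $u$ is a subsolution of the maximal Pucci equation. The local maximum principle \cite[Theorem 4.8]{CC}, with exponent $1/(2N)$, gives $u\le Cr^\beta$ in $B_{2r}^+$. A boundary barrier then gives $u\le Cr^{\beta-1}x_n$ in $B_r^+$.
\end{proof}

Consider solutions for $F_k\in\cF_{\delta_k}$, with $\delta_k\to0$, that satisfy the bound in (b). By \eqref{grad}, a subsequence converges locally uniformly, and in $C^1_{\rm loc}(\{x_n>0\})$, to a solution for the Laplacian.

\section{Classification of global solutions for the Laplacian}

This section identifies all blow-ups at a contact point.

\begin{theorem}\label{class}
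Let $\gamma\in(0,2)$, and let $u$ be a solution for the Laplacian in $\R^n_+$. If $0\in\Pos$ and $u\le Cx_n|x|^{\beta-1}$, then $u=U_*(x_n)$.
\end{theorem}

\begin{proof}
\emph{Step 1: integrability.} By \eqref{grad}, $|\nabla u|\le C|x|^{\beta-1}$. Let $\chi_\eps$ be convex, with $\chi_\eps=0$ on $[0,\eps]$, $\chi_\eps'=1$ on $[2\eps,\infty)$ and $\chi_\eps''\le C/\eps$. Then
$$\Delta\chi_\eps(u)=\chi_\eps'(u)f(u)+\chi_\eps''(u)|\nabla u|^2.$$
Testing with cutoff functions shows that $f(u)\chi_{\{u>0\}}$ is integrable on bounded subsets of $\R^n_+$. By \eqref{grad}, the last term is locally bounded by $Cf(u)\chi_{\{0<u<2\eps\}}$. Hence $\Delta u=f(u)\chi_{\{u>0\}}$ in the sense of distributions.

\emph{Step 2: homogeneous solutions.} Assume that $u$ is $\beta$-homogeneous. Write $u=U_*(w)$ and $P=|\nabla w|^2-1$. In $\{w>0\}$ we have
$$w\Delta w=-\frac s2P,\qquad\Delta P=2|D^2w|^2-s\frac{\nabla w\cdot\nabla P}w+s\frac{P|\nabla w|^2}{w^2}.$$
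The second formula is the Bochner identity behind Modica's gradient bound; compare \cite{FR}. Define the matrix
$$T=2w^{s+2}D^2w-w^{s+1}P\,I.$$
Since $\nabla P=2D^2w\nabla w$, the first formula gives $\operatorname{div}T=w^{s+1}\nabla P-w^sP\nabla w$. Taking another divergence,
\begin{equation}\label{obata}
\partial_{ij}T_{ij}=2w^{s+1}|D^2w|^2+\frac s2w^{s-1}P^2 .
\end{equation}

We test \eqref{obata} with $\zeta=x_n\eta(|x|)$, where $0\le\eta\in C_c^\infty(0,\infty)$. To justify integrating by parts twice, insert cutoffs $\chi(w/\eps)\chi(x_n/\tau)$, where $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. On the support of $\eta$, \eqref{grad} gives
$$|\nabla w|^2+w|D^2w|\le C(1+w/x_n)^2,\qquad w\le Cx_n^{1/\beta}.$$
For fixed $\tau$, the error from the first cutoff is at most $C\int_{\{0<w<2\eps\}}w^{s-1}$. This tends to $0$, because $w^{s-1}\le Cw^{s/2-1}\le Cf(u)$ is integrable. Next, $s+3=2\beta+1$ gives $|T|\le Cx_n^{1/\beta}$. So the error from the second cutoff is $O(\tau^{1/\beta})$.

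Since $w$ is $1$-homogeneous, $D^2w\,x=0$. With $r=|x|$, this gives $D^2w:D^2\zeta=x_n\eta'\Delta w/r$. Therefore
$$\int_{\{w>0\}}\zeta\,\partial_{ij}T_{ij}=-\int_{\{w>0\}}x_nw^{s+1}P\Big(\eta''+\frac{n+s+1}r\eta'\Big).$$
The factor $x_nw^{s+1}P$ is homogeneous of degree $s+2$. Thus the radial integral is $\int_0^\infty(r^{n+s+1}\eta')'\,dr=0$.

By \eqref{obata}, $D^2w=0$ and $P=0$ in $\{w>0\}$. On each component of this set, $w$ is linear with slope $1$. Since $w=0$ on $\{x_n=0\}$, we get $w=x_n$.

\emph{Step 3: the general case.} By Step 1, the odd extension of $u$ is locally Lipschitz and has a locally integrable Laplacian. The Pohozaev identity therefore holds, by mollification, and so does the formula of Weiss \cite{We}. That is,
$$W(r)=\int_{B_1^+}\Big(\frac{|\nabla u_r|^2}2+u_r^\gamma\Big)-\frac\beta2\int_{\partial B_1\cap\R^n_+}u_r^2$$
is nondecreasing, and it is constant only if $u$ is homogeneous. Subsequential limits of $u_r$ as $r\to0$ or $r\to\infty$ are thus homogeneous. They are nonzero by Lemma \ref{growth}(a), so they equal $U_*(x_n)$ by Step 2. Hence $W$ is constant, and Step 2 applies to $u$.
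\end{proof}

Lemma \ref{growth} and compactness give the following consequence.

\begin{corollary}\label{start}
For each $\eps>0$ there is $\delta>0$ such that the following holds. Let $u$ solve \eqref{ap} with $0\in\overline{\Gamma(u)}$. If $r\le\delta$ and $F_r\in\cF_\delta$, then $|U_0^{-1}(u_r)-x_n|\le\eps$ in $\cC_1$. Here $U_0$ is the profile of $F_r$ with $q=0$.
\end{corollary}

\section{Barriers for flat solutions}

We now compare $u$ with perturbations of a tilted one-dimensional solution. Given
$$\ell(x)=x_n+q\cdot x'+h,$$
we write $m=|q|+|h|$, $U=U_q$ and $v=U^{-1}(u)\ge0$. We always have $v\le2$.

Let $\psi(x')$ and $b(x')\ge0$ satisfy
$$|\nabla\psi|+|D^2\psi|+|\nabla b|+|D^2b|\le L,\qquad|\nabla b|^2\le Lb.$$
Fix a small universal $\theta<\min\{s,1\}$, and define
\begin{gather*}
Z=v-\ell+\eps\psi+\eps Kv^{1-\theta},\qquad Z^\pm=v-\ell+\eps\psi+I^\pm(x',v),\\
I^\pm(x',t)=\int_t^2\bigg(1-\frac{U'(\tau)}{\sqrt{U'(\tau)^2+\eps(b\pm K\tau^\theta)}}\bigg)d\tau .
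\end{gather*}

\begin{lemma}\label{bar}
There is a universal $C_0$ such that the following holds if $K>C_0L$ and $\eps(K+\sup b)\le1$.

\textup{(a)} The function $Z$ has no local maximum relative to $\Pos$ at an interior point, or at a boundary point near which the boundary data vanish.

\textup{(b)} The function $Z^+$ has no local minimum at an interior point, or at a point of $\{x_n=0\}\setminus\Pos$.

\textup{(c)} If $2\eps Kt^\theta\le U'(t)^2+\eps b$ for $t\in[t_0,2]$, then $Z^-$ has no interior local maximum in $\{v>t_0\}$.
\end{lemma}

\begin{proof}
Each function has the form $\Theta(x',v)-\ell$, with $\Theta_t>0$. Consider first a local maximum (minimum) at which $u>0$. There $u$ is touched from above (below) by $V=U(t(x))$, where $t(x)$ is defined by $\Theta(x',t)=\ell+\text{const}$. Put
$$Q=U'/\Theta_t,\qquad E=Q^2-U'^2,\qquad\tilde\nu=\nu-(\nabla'\Theta,0).$$
Then $\nabla V=Q\tilde\nu$, and
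$$D^2V=\Big(U''+\frac{E_t}{2U'}\Big)\tilde\nu\otimes\tilde\nu+\frac{\tilde\nu\otimes\nabla'E+\nabla'E\otimes\tilde\nu}{2Q}-Q\,D'^2\Theta .$$
Recall that $F(U''\nu\otimes\nu)=f(V)$. So $F(D^2V)-f(V)$ has the strict sign of $E_t$, provided that $|\nabla'\Theta|\le1$ and
\begin{equation}\label{cond}
|E_t|>C\Big(U'U''|\nabla'\Theta|+\frac{U'}Q|\nabla'E|+U'Q|D'^2\Theta|\Big).
\end{equation}

In (a), we have $\Theta_t=1+\eps K(1-\theta)t^{-\theta}$ and $E=U'^2(\Theta_t^{-2}-1)$. Since $U''\ge cU'/t$ and $\theta$ is small,
$$E_t\le-c\,\frac{U'^2}t\,\frac{\Theta_t-1}{\Theta_t}\le-c\,\eps Kt^{s-1}.$$
The right side of \eqref{cond} is at most $CL\eps t^{s-1}$.

In (b) and (c), we have $E=\eps(b\pm Kt^\theta)$ and $Q^2\simeq U'^2+\eps b+\eps Kt^\theta$. The last expression increases with $t$. Since $|\nabla'E|^2\le CL\eps Q^2$,
$$|\nabla'\Theta|+|D'^2\Theta|\le CL\eps\Big(1+\int_t^2\frac{U'}{Q^3}\Big).$$
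Using $\eps/Q^2\le C/(Kt^\theta)$, we get $|\nabla'\Theta|\le CL/K\le1$. Moreover,
$$U'U''\int_t^2\frac{U'}{Q^3}\le Ct^{s-1}\int_t^2\tau^{-s}\,d\tau\le Ct^{\theta-1},\qquad U'Q\int_t^2\frac{U'}{Q^3}\le C.$$
So the right side of \eqref{cond} is at most $CL\eps t^{\theta-1}$, while $E_t=\pm\theta\eps Kt^{\theta-1}$. In all three cases we contradict the equation for $u$.

Now let $u(x_0)=0$. In (a), Lemma \ref{growth}(a) gives points of $B_r(x_0)$ where $v\ge cr$. For small $r$, the term $v^{1-\theta}$ makes $Z$ larger at these points than at $x_0$. In (b), Lemma \ref{harnack}(b) gives $v\le C|x-x_0|$ near an interior zero, and $v\equiv0$ near the boundary points in question. Also $\Theta(x',t)-\Theta(x',0)=o(t)$, because $\theta<s$. Hence $\partial_nZ^+(x_0)=-1$, and $x_0$ is not a minimum.
\end{proof}

\begin{lemma}\label{lin}
Let $F_k\in\cF_{\delta_k}$, and let $\delta_k,m_k,\eps_k\to0$. Suppose that $\phi_k=(v_k-\ell_k)/\eps_k$ is locally bounded in an open subset of $\R^n_+$. Then a subsequence converges locally uniformly there to a solution of $\cL\phi=0$.
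\end{lemma}

\begin{proof}
On compact subsets, $V_k=U_{q_k}(\ell_k)$ is a $C^2$ solution. So $(u_k-V_k)/\eps_k$ is bounded and satisfies Pucci inequalities with bounded right sides. It is therefore equicontinuous. By \eqref{close}, any limit solves $\Delta z=f'(U_*(x_n))z$. Finally $z=U_*'\phi$, and $2U_*''/U_*'=s/x_n$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{sharp} for $\gamma\ge2/3$}

In this section $s\ge1$. Define
$$\rho(t)=\int_t^2\tau^{-s}d\tau,\qquad R_\eps(t)=\int_t^2\frac{\eps\,d\tau}{\eps+\tau^s},\qquad H(\eps)=R_\eps(0).$$
The function $R_\eps$ is $1$-Lipschitz, and $R_\eps/\eps\to\rho$ as $\eps\to0$. For $t\le3/2$ and $\eps,\lambda\le1$, a change of variables gives
\begin{equation}\label{R}
c\eps\le R_\eps(t),\qquad\lambda R_\eps(t)\le R_{\lambda\eps}(t)\le C\lambda^{1/(2s)}R_\eps(t).
\end{equation}
The function $H$ is increasing and concave. As $\eps\to0$, we have $H(\eps)\sim c_s\eps^{1/s}$ if $s>1$, and $H(\eps)\sim\eps|\log\eps|$ if $s=1$.

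We call $u$ \emph{$(\ell,\eps)$-flat} if
$$\ell-R_\eps(v)\le v\le(\ell+\eps)_+\quad\text{in }\cC_1 .$$
Along a sequence of flat solutions with $\delta,m,\eps\to0$, Lemma \ref{lin} gives a limit $\phi$ with $-\rho(x_n)\le\phi\le1$.

\subsection{The flux through the fixed boundary}

\begin{lemma}\label{flux}
Let $u$ be $(\ell,\eps)$-flat, $\lambda\in(0,1]$ and $B_r'(z)\subset B_1'$. Suppose $m$ is small, and $\eps$ is small depending on $\lambda$ and $r$. The following estimates hold on the segment $\{x'=z\}$.

\textup{(a)} If $\ell\le H(\lambda\eps)$ on $\Pos\cap(B'_r(z)\times\{0\})$, then
$$\ell-v\le CR_{\lambda\eps}(v)+C_{\lambda,r}\eps.$$

\textup{(b)} If $\ell\ge H(\lambda\eps)$ on $B'_r(z)\times\{0\}$, then
$$v-\ell\le-c\lambda\eps\rho(v)+C_{\lambda,r}\eps\quad\text{wherever }v\ge H(\lambda\eps).$$
\end{lemma}

\begin{proof}
We use Lemma \ref{bar} in $B_r'(z)\times(0,1)$, with $\psi=0$ and $K$ large depending on $r$.

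(a) Take $b=C_1(\lambda+|x'-z|^2/r^2)$. The integrand of $I^+$ is comparable to $E/(E+\tau^s)$. So $I^+\ge cR_{\eps b}$, and $I^+\ge c\eps K$. Take $C_1$ large. By \eqref{R} and flatness, $Z^+\ge0$ on the side and on the top. By hypothesis, $Z^+\ge0$ on the part of the bottom in $\Pos$. Hence $Z^+\ge0$ throughout. To bound $I^+(z,v)$, split the integral at $K\tau^\theta=\lambda$.

(b) Take $b=c_1\lambda(1-|x'-z|^2/r^2)^2$ and $t_0=H(\lambda\eps)/2$, so that $t_0^s\ge c\lambda\eps$. For small $c_1$ and $\eps$, we have $\eps b+2\eps Kt^\theta\le U'^2$ on $[t_0,2]$. Consider $Z^-$ on $\{v\ge t_0\}$, a set which misses the bottom.

On $\{v=t_0\}$ we have $\ell\ge2t_0$, and $I^-\le CH(c_1\lambda\eps)\le t_0$ by \eqref{R}. On the side and on the top we have $I^-\le-c\eps K\le-\eps$. Hence $Z^-\le0$. At $x'=z$, the integrand of $I^-$ is at least $\eps(c\lambda-CK\tau^\theta)\tau^{-s}$, and the claim follows.
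\end{proof}

\subsection{Improvement of flatness}

\begin{lemma}\label{improve}
There are universal $\bar r\le1/8$, $\lambda_0\le1$, $\delta$ and $C_1$ with the following property. Let $F\in\cF_\delta$, and let $u$ be $(\ell,\eps)$-flat with $\eps\le\delta$ and $m\le H(\lambda_0\eps)$. Then $u_{\bar r}$ is $(\ell',\eps/2)$-flat, where
$$|q'-q|+|\bar rh'-h|\le C_1\eps.$$
\end{lemma}

\begin{proof}
We argue by compactness, along a sequence with $\delta,\lambda_0\to0$. The constants $\bar r$ and $C_1$ will not depend on the sequence. For each fixed $\lambda$, Lemma \ref{flux}(a) eventually applies at every $|z|\le7/8$. So the limit satisfies $\phi\ge-o(\rho(x_n))$ there, as $x_n\to0$.

Let $G_A(x)=\int_A|x-(y',0)|^{2-n-s}dy'$. This function is $\cL$-harmonic. It is comparable to $\rho(x_n)$ above compact subsets of the interior of $A$, and it is bounded away from $A$. The maximum principle in $\cC_{3/4}$ gives
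$$\phi\ge-CG_{B_1'\setminus B'_{5/8}}-\lambda G_{B_1'}\quad\text{for every }\lambda>0.$$
Thus $|\phi|\le C$ in $\cC_{1/2}$. By Lemma \ref{neu},
\begin{equation}\label{taylor}
|\phi-a-p\cdot x'|\le C\bar r^{1+\alpha_0}\quad\text{in }\cC_{2\bar r}.
\end{equation}

Put $q'=q+\eps p$, $\bar rh'=h+\eps a$ and $\tilde\ell=\ell+\eps(a+p\cdot x')$. By \eqref{tilt}, $v'=U_{q'}^{-1}(u)$ equals $v+o(\eps)$. With $\eps'=\bar r^s\eps/2$, we must show that in $\cC_{\bar r}$
$$v'-\tilde\ell\le\bar r\eps/2\ \text{ on }\{u>0\},\qquad\tilde\ell-v'\le R_{\eps'}(v')-R_{\eps'}(2\bar r).$$
Fix $\bar r$ small. In $\{x_n\ge\eta\}$, for any fixed $\eta>0$, both right sides are at least $c\bar r\eps$. There the inequalities follow from \eqref{taylor} and locally uniform convergence. It remains to treat the strip $\{x_n\le\eta\}$, for an $\eta$ of our choice.

For the first inequality, let $|z|\le\bar r$. Apply Lemma \ref{bar}(a) in $B'_{\bar r}(z)\times(0,\eta)$, with $\psi=-a-p\cdot x'-C|x'-z|^2/\bar r^2$. At $x'=z$ it gives
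$$(v-\tilde\ell)/\eps\le C\bar r^{1+\alpha_0}+K(2\eta)^{1-\theta}+o(1),$$
with $K$ independent of $\eta$. This is below $\bar r/4$ when $\eta$ is small.

For the second inequality, use \eqref{R} to choose $\lambda$ so small that Lemma \ref{flux}(a) gives $\tilde\ell-v'\le\frac12R_{\eps'}(v')+C\eps$. We have $R_{\eps'}(2\bar r)\le C\eps$, and $R_{\eps'}(v')\ge c\eps\rho(2\eta)$ in the strip. These constants do not depend on $\eta$. Since $\rho(0+)=\infty$, a small $\eta$ suffices.
\end{proof}

We may decrease $\lambda_0$, and we do so once in Section \ref{ex}. Set
$$\kappa(m)=H^{-1}(m)/\lambda_0.$$
Then $\kappa$ is convex and $\kappa'(0)=0$. Moreover $\kappa(m)\simeq m^s$ if $s>1$, and $\kappa(m)\simeq m/|\log m|$ if $s=1$.

\subsection{Decay of the tilt}

\begin{proposition}\label{iter}
There are universal $\bar\eps$, $\delta$ and $N$ with the following property. Assume that, for all $r\le1$, we have $F_r\in\cF_\delta$ and
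\begin{equation}\label{allscales}
|U_0^{-1}(u_r)-x_n|\le\bar\eps\quad\text{in }\cC_1 .
\end{equation}
Let $u$ be $(\ell_0,\eps_0)$-flat, with $\eps_0>0$ and $\kappa(m_0)\le\eps_0\le\bar\eps$. Then each $u_{\bar r^k}$ is $(\ell_k,\eps_k)$-flat, where $\eps_{k+1}=\max\{\eps_k/2,\kappa(m_{k+1})\}$. Moreover:

\textup{(i)} $|h_k|+|m_{k+1}-m_k|\le C\eps_k$, and $\eps_{k+1}\le2\eps_k$.

\textup{(ii)} If $\eps_k=\kappa(m_k)$, then the same holds for all later indices, and
$$m_{k+N}\le m_k-\kappa(m_k).$$
\end{proposition}

\begin{proof}
Here $o(1)$ tends to $0$ with $\bar\eps$ and $\delta$. We apply Lemma \ref{improve} inductively. At each step, compare the new flatness with \eqref{allscales} in $\{x_n\ge1/2\}$, using \eqref{tilt}. This gives $m_{k+1}\le C\bar\eps$. Hence $\eps_{k+1}\le\bar\eps$, and the induction continues.

\emph{Step 1: proof of \textup{(i)}.} Suppose $|h_k|\ge2C_1\eps_k$ for some $k$. Then $|h_{k+1}|\ge4|h_k|$ and $m_{k+1}\le m_k+2|h_{k+1}|$. Since $\kappa'=o(1)$, we get $\eps_{k+1}\le\eps_k+o(1)|h_{k+1}|$. So $|h_{k+1}|\ge2C_1\eps_{k+1}$. By induction $h_k$ is unbounded, a contradiction.

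Thus $|h_k|\le2C_1\eps_k$, and so $|m_{k+1}-m_k|\le C\eps_k$. Consequently
$$\kappa(m_{k+1})=\kappa(m_k)+o(1)\eps_k.$$
This proves (i) and the first claim of (ii).

\emph{Step 2: the limit problem.} Fix a large $N$, to be chosen below. Suppose the inequality in (ii) fails along a sequence with $\bar\eps,\delta\to0$. After rescaling and rotating, $k=0$ and $q_0=|q_0|e_1$. With $\eps=\eps_0$, we have $m_0=H(\lambda_0\eps)\gg\eps$ and $h_0=O(\eps)$. Let $\phi$ be the limit of $(v-\ell_0)/\eps$.

Let $|z|\le1/2$. If $z_1<0$, Lemma \ref{flux}(a) applies for every $\lambda$. If $z_1>0$, Lemma \ref{flux}(b) applies with $\lambda=\lambda_0(z_1/4)^s$, because $H(\lambda\eps)/H(\eps)\to\lambda^{1/s}$. Therefore
\begin{equation}\label{asym}
\lim_{t\to0}\frac{\phi(z,t)}{\rho(t)}=0\ \text{ if }z_1<0,\qquad\limsup_{t\to0}\frac{\phi(z,t)}{\rho(t)}\le-cz_1^s\ \text{ if }z_1>0 .
\end{equation}
Put $r=\bar r^N$ and $p=\lim(q_N-q_0)/\eps$. By Step 1, $\eps_N/\eps\to1$. So flatness at scale $r$ and \eqref{tilt} give, for some $a$,
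\begin{equation}\label{inner}
|\phi-a-p\cdot x'|\le Cr\rho(x_n/r)\quad\text{in }\cC_r .
\end{equation}
The constants in \eqref{asym} and \eqref{inner} do not depend on $N$.

\emph{Step 3: a test function.} Let $\zeta=x_1\eta(|x|)$. Here $\eta\ge0$ equals $|x|^{-n-s}$ for $r\le|x|\le1/4$, and it is cut off in the annuli $B_r\setminus B_{r/2}$ and $B_{1/2}\setminus B_{1/4}$. Outside these annuli $\cL\zeta=0$.

Let $J(t)=\int\phi\zeta(x',t)\,dx'$. Green's formula in $\{x_n>t\}$ shows that $t^sJ'(t)\to\int x_n^s\phi\,\cL\zeta$ as $t\to0$. Hence, by \eqref{asym} and Fatou's lemma,
$$\int_{\R^n_+}x_n^s\phi\,\cL\zeta=-\lim_{t\to0}\frac{J(t)}{\rho(t)}\ge c\int_{\{x_1>0\}}x_1^{s+1}\eta(|x'|)\,dx'\ge cN-C .$$
On the left, the outer annulus contributes $O(1)$. In the inner annulus, \eqref{inner} lets us replace $\phi$ by $a+p\cdot x'$, with an error $O(1)$. By symmetry only the term $p_1x_1$ contributes. Its contribution is a positive multiple of
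$$p_1\int_{r/2}^r(t^{n+s+1}\eta')'\,dt=-(n+s)p_1 .$$
Thus $p_1\le C-cN$. Since $\eps=o(|q_0|)$, we obtain
$$m_N-m_0\le\eps\,(p_1+C+o(1))\le-2\eps$$
when $N$ is large and universal. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $\gamma\ge2/3$]
Rescale by a small universal multiple of $r_0$. By Corollary \ref{start}, Proposition \ref{iter} applies with $\ell_0=x_n$ and $\eps_0=\bar\eps$. At zeros of $u_{\bar r^k}$ in $\cC_1$, flatness gives
$$x_n\le m_k+H(\eps_k)\le2H(\eps_k).$$

Let $k_0\le\infty$ be the first index with $\eps_k=\kappa(m_k)$. For $k<k_0$ we have $\eps_k=2^{-k}\eps_0$. By (i) and (ii), $\eps_k\le C2^{-k/2}$ for all $k\le2k_0$.

For $k\ge k_0$ we have $H(\eps_k)\simeq m_k$. If $s>1$, (ii) shows that $m_k^{1-s}$ increases by a universal amount every $N$ steps. If $s=1$, the same is true of $(\log m_k)^2$. For $k\ge2k_0$ this gives $m_k\le Ck^{-1/(s-1)}$, respectively $m_k\le Ce^{-c\sqrt k}$. In all cases $H(\eps_k)\le C\sigma(\bar r^k)$.
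\end{proof}

\subsection{Optimality}\label{ex}

\begin{proof}[Proof of Theorem \ref{sharp} for $\gamma\ge2/3$]
Let $D=B_2'\times(0,1)$ and $\ell=x_n+mx_1$, with $m$ small. Put
$$\Theta(t)=t+\int_t^2\Big(1-\frac{U'}{\sqrt{U'^2+a}}\Big)d\tau,$$
where $a>0$ is chosen so that $\Theta(0)=2m$. Then $H(a)\simeq m$. Prescribe the boundary values $U(\Theta^{-1}(\ell))$ where $\ell>2m$, and $0$ elsewhere on $\partial D$. They are Lipschitz and vanish on $\{x_n=0\}$. Let $u$ be a minimizer with these values.

Lemma \ref{bar}(a) and (b), with $L=0$ and $K\to0$, give $v\le\ell_+$ and $\ell\le\Theta(v)$. So $u$ is $(\ell,\eps)$-flat in every unit cylinder centered in $B_1'$, where $\eps=Ca$ and $H(\eps)\simeq m$.

The solution vanishes near $-e_1/2$. We claim that $\Pos$ meets $B'_{1/4}(e_1/2)\times\{0\}$ when $m$ is small. Otherwise, along a sequence $m\to0$, Lemma \ref{flux}(a) would apply at $z=e_1/2$ for every $\lambda$. Part (b) applies there for a fixed $\lambda$, and the two conclusions are incompatible in the limit. By connectedness, $\overline{\Gamma(u)}$ contains a point of $B_1'\times\{0\}$. Translate this point to the origin.

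Now $m\le m_0\le2m$, and $\eps\le\kappa(m_0)$ if $\lambda_0$ was fixed small enough. Condition \eqref{allscales} holds for small $r$ by Corollary \ref{start}. It holds for the remaining $r$ when $m$ is small. So Proposition \ref{iter} applies with $\eps_0=\kappa(m_0)$. It gives $\eps_k=\kappa(m_k)$ and
$$m_{k+1}\ge m_k-C\kappa(m_k)\quad\text{for all }k.$$
Hence $m_k\ge ck^{-1/(s-1)}$ if $s>1$, and $m_k\ge e^{-C\sqrt k}$ if $s=1$.

Finally, $h_k$ and $\eps_k$ are much smaller than $m_k$. So $u_{\bar r^k}$ vanishes at $(-q_k/(2|q_k|),\,m_k/4)$. It is positive at height $1/2$ above this point, and a free boundary point lies in between.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{sharp} for $\gamma<2/3$}

Now $s<1$ and $\ell=x_n$. Consider solutions $u_k$ for $F_k\in\cF_{\delta_k}$, with $|v_k-x_n|\le C\eps_k$ in $\cC_1$ and $\delta_k,\eps_k\to0$. Pass to a subsequence as in Lemma \ref{lin}. Let $\phi^*$ be the upper half-relaxed limit of the restrictions of $\phi_k$ to $\overline{\{u_k>0\}}$. Let $\phi_*$ be the lower half-relaxed limit of $\phi_k$. Both equal $\phi$ for $x_n>0$.

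\begin{lemma}\label{limit}
We have $\phi^*=\phi_*=\Phi$, where $\Phi$ solves \eqref{thin}. If $\mu(z)>0$, then for large $k$ there is $c_k>0$ such that $u_k(z,x_n)\ge c_kx_n$ for small $x_n$.
\end{lemma}

\begin{proof}
When $b$ is constant, we subtract the constant $I^\pm(0)$ from $Z^\pm$. Then $Z^\pm/\eps=\phi_k+\psi-J^\pm$, where $J^\pm=(I^\pm(0)-I^\pm(v))/\eps$. Whenever $b\pm Kt^\theta\ge0$ on $[0,2]$,
$$0\le J^\pm\le Cbv^{1-s}+CKv^{1-s+\theta}.$$

\emph{Step 1: boundary conditions.} Let $z\in\{x_n=0\}$, $\psi\in C^2$ and $\lambda>0$.

(i) \emph{The function $\phi^*+\psi+\lambda x_n^{1-s}$ has no local maximum at $z$.} Otherwise, since $\theta<s$, the function $\phi^*+\psi-|x'-z|^2+Kx_n^{1-\theta}$ has a strict local maximum there. This contradicts Lemma \ref{bar}(a) for large $k$.

(ii) \emph{$\phi^*(z)\le0$.} Work in a small cylinder centered at $z$. Take $\psi=-C|x'-z|^2$ with $C$ large, and then take the constant $b$ much larger than $K$. We get $\phi_k+\psi-J^-\le0$ on the side, on the top and on $\{v_k=0\}$. By Lemma \ref{bar}(c), with $t_0=0$, this holds throughout. Hence $\phi^*(z)\le0$.

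(iii) \emph{If $\phi_*(z)<0$, then $\phi_*+\psi-\lambda x_n^{1-s}$ has no local minimum at $z$.} Otherwise take $b=0$. For large $k$, the function $\phi_k+\psi+|x'-z|^2-J^+$ has a local minimum near $z$ at which $\phi_k<0$. Since $\phi_k=0$ on $\{x_n=0\}$, this point is interior. This contradicts Lemma \ref{bar}(b).

\emph{Step 2: identification.} Fix $R<1$ and let
$$G(x)=\int_{\partial B_R'}|x-(y',0)|^{2-n-s}\,d\mathcal H^{n-2}(y').$$
This function is $\cL$-harmonic. It tends to $\infty$ at $\partial B_R'\times\{0\}$, and it is smooth and even elsewhere. Given $\lambda>0$, cut off $\phi$ near $\{x_n=0\}$ to get smooth data $g$ on the upper hemisphere of $\partial B_R$, with $|g-\phi|\le\lambda G$. Let $\Phi^\lambda$ solve the thin obstacle problem in $B_R^+$ with data $g$. We claim that
$$\phi^*\le\Phi^\lambda+\lambda G,\qquad\phi_*\ge\Phi^\lambda-\lambda G.$$

Suppose the first inequality fails. For small $\lambda'>0$, the function $\phi^*-\Phi^\lambda-\lambda G+\lambda'x_n^{1-s}$ then has a positive maximum at a point $z$ of the flat boundary. By (ii), $\Phi^\lambda(z)<0$. So $\Phi^\lambda$ is smooth and even near $z$, and this contradicts (i).

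Suppose the second inequality fails. Shrink the ball slightly, and let $\tilde\Phi$ be a fine mollification of $\Phi^\lambda$ in $x'$. Then $\tilde\Phi(x',0)\le0$. Since $\mu\ge0$, integrating $(x_n^s\tilde\Phi_n)_n=-x_n^s\Delta'\tilde\Phi$ gives $\tilde\Phi\ge\tilde\Phi(x',0)-Cx_n^2$. For small $\lambda'$, the function $\phi_*-\tilde\Phi+\lambda G-\lambda'x_n^{1-s}$ has a negative minimum at a point of the flat boundary. This contradicts (iii).

Letting $\lambda\to0$, we find that $\phi^*=\phi_*$ is a locally uniform limit of solutions. So it is a solution.

\emph{Step 3: positive flux.} If $\mu(z)>0$, then $\Phi\ge cx_n^{1-s}$ near $z$, by continuity of the flux. Take $\psi=|x'-z|^2$, a small constant $b>0$, and a small cylinder centered at $z$. For large $k$ we have $\phi_k+\psi-J^+\ge0$ on its boundary, and hence inside by Lemma \ref{bar}(b). At $x'=z$ this says that
$$x_n\le\int_0^{v_k}\frac{U'}{\sqrt{U'^2+\eps_kb}}\,dt\le\frac{u_k}{\sqrt{\eps_kb}}.\qedhere$$
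\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $\gamma<2/3$]
Suppose that $0\in\overline{\Gamma(u_k)}$ in Lemma \ref{limit}. Then $\Phi(0)=0$, and $\mu(0)=0$ by Lemma \ref{growth}(b). So Lemma \ref{thinlem}(a) gives $|\Phi|\le C|x|^{1+\alpha_*}$.

By compactness, there are universal $\bar r$ and $\delta$ with the following property. If $F\in\cF_\delta$, $0\in\overline{\Gamma(u)}$ and $|v-x_n|\le\eps\le\delta$ in $\cC_1$, then
$$|v-x_n|\le\eps\bar r^{1+\alpha}\quad\text{in }\cC_{\bar r}.$$
(The upper bound for $v-x_n$ is trivial where $v=0$.) We iterate this, starting from Corollary \ref{start}, and evaluate on $\{v=0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} for $\gamma<2/3$]
It suffices to treat $n=2$. Fix a small $\tau$. Say that $u$ is \emph{$\eps$-close} if $0\in\overline{\Gamma(u)}$ and
$$|v-x_n-\eps\Phi_0|\le\tau\eps\quad\text{on }\Pos\cap\cC_1 .$$
By nondegeneracy and connectedness, this implies $|v-x_n|\le C\eps$ in all of $\cC_1$.

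Choose $\bar r$ so that $\bar r^{\alpha_1-\alpha_*}$, $\bar r^{\alpha-\alpha_*}$ and $\bar r^{\alpha_*}$ are small. Lemmas \ref{limit} and \ref{thinlem}(b) give the following, for small $\eps$. If $u$ is $\eps$-close, then $u_{\bar r}$ is $\eps'$-close, with $\eps'=a\bar r^{\alpha_*}\eps$ and $\frac12\le a\le2$. In particular $\bar r^\alpha\eps\le\eps'\le\eps$. Since $\Phi_0(-\frac12,0)<0$, each $u_{\bar r^k}$ then has a free boundary point above $x_1=-\frac12$, at height at least $c\eps\bar r^{k\alpha}$.

It remains to find one $\eps$-close solution with $\eps$ small. Let $\tau'\ll\tau$. Take a smooth $g$ with $g\le0$ on $\{x_n=0\}$ and $|g-\Phi_0|\le\tau'$ in $B_{3/2}^+$. Let $u^\eps$ be a minimizer in $B_{3/2}^+$ with boundary values $U_*(x_n+\eps g)$. Lemma \ref{bar}, with $L=0$, gives $|v-x_n|\le C\eps$.

As $\eps\to0$, the limit $\Phi$ takes the values $g$ on the open hemisphere, by a standard boundary barrier. The comparison in Step 2 of Lemma \ref{limit} shows that $\Phi$ is the solution with these values. Hence $|\Phi-\Phi_0|\le\tau'$.

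By Lemma \ref{thinlem}(b), arbitrarily near the origin (as $\tau'\to0$) there are boundary points with $\Phi<0$ and boundary points with $\mu>0$. For small $\eps$, a point of the first kind lies outside $\overline{\{u^\eps>0\}}$, and a point of the second kind lies in it. So $\overline{\Gamma(u^\eps)}$ contains a point between them. Centered at this point, $u^\eps$ is $\eps$-close.
\end{proof}

\section{Proof of Theorem \ref{counter}}

We start from a solution for the Laplacian which vanishes on a cone with nonzero slope. We then change the operator so that this cone becomes a free boundary.

It suffices to treat $n=3$. In higher dimensions, add the Laplacian in the remaining variables. Write $x_3=|x|\sin t$ and $u=|x|^\beta g(t)$. In the frame of radial, latitudinal and azimuthal directions,
$$M:=\frac{D^2u}{f(u)}=\frac1{f(g)}\begin{pmatrix}\beta(\beta-1)g&(\beta-1)g'&0\\(\beta-1)g'&g''+\beta g&0\\0&0&k\end{pmatrix},\qquad k=\beta g-g'\tan t .$$
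Let $\tau=k/f(g)$ be the last diagonal entry of $M$. Recall that $1<\beta<2$, and that $f(g)\to\infty$ as $g\to0$.

\medskip
\emph{Step 1: a solution for the Laplacian.} Let $g_0$ solve
$$g_0''-g_0'\tan t+\beta(\beta+1)g_0=0,\qquad g_0(0)=0,\quad g_0'(0)=1.$$
The Wronskian $W=\cos t\,(g_0'\sin t-g_0\cos t)$ decreases from $0$ while $g_0>0$. Since $(g_0/\sin t)'=W/(\cos t\sin^2t)$, the function $g_0$ has a simple first zero in $(0,\pi/2)$. Up to this zero, the corresponding function $k$ equals $(\beta-1)g_0-W/\cos^2t\ge ct$.

Now solve $\tr M=1$ with $g(0)=0$ and $g'(0)=a$. The term $f(g)$ is integrable near simple zeros, so $g/a\to g_0$ in $C^1$ as $a\to\infty$. Fix a large $a$. Then $g$ has a first zero $t_0<\pi/2$, with $g'(t_0)<0$, and $k>0$ on $(0,t_0]$. Moreover, $\tau$ decreases strictly to $0$ as $t$ approaches $t_0$.

\medskip
\emph{Step 2: an auxiliary operator.} Let $\lambda_2$ denote the middle eigenvalue, and put
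$$\mathcal G(M)=\max\Big\{\lambda_2(M),\ \min_{|\xi|=1,\ 2\xi_3\ge\sin t_0}M\xi\cdot\xi\Big\}.$$
This operator is monotone, Lipschitz and positively homogeneous. Along the solution, $\lambda_2(M)\ge\min\{M_{11},\tau\}>0$. As $t\to0$, $M$ converges to the projection onto the $x_3$-axis, where $\mathcal G>0$.

If $g'\le0$, then $M_{11}\le\tau$. Therefore
\begin{equation}\label{G}
\mathcal G(M)=\tau\quad\text{whenever }g'\le0,\quad M_{22}\ge\tau\quad\text{and}\quad2\sin t\ge\sin t_0 .
\end{equation}
These conditions hold near $t_0$. So for $t_1<t_0$ close to $t_0$, we have $\mathcal G(M)\ge\tau_1:=\tau(t_1)$ on $(0,t_1]$.

\medskip
\emph{Step 3: shooting.} Let $A\ge0$. For $t\ge t_1$, replace $g$ by the solution of
\begin{equation}\label{layer}
\tr M=1+A(1-\tau/\tau_1)
\end{equation}
with the same Cauchy data at $t_1$. Follow it until $g$ or $g'$ vanishes.

Put $g_1=g(t_1)$. If $t_1$ is close to $t_0$, then $f(g)\ge f(g_1)$ is large. As long as $\tau\le\tau_1$, we get
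$$f(g)/2\le g''\le C(1+A)f(g),\qquad k'<0.$$
Hence $\tau\le\tau_1(g/g_1)^{1-\gamma}$, and these bounds persist. The interval of existence has length at most $2|g'(t_1)|/f(g_1)$, which is small. So \eqref{G} applies throughout.

Let $\mathcal A_-$ be the set of $A$ for which $g'$ vanishes while $g>0$. It is open. It contains all large $A$, because $d(g'^2/2)/dg=g''\ge cAf(g)$ for $g\le g_1/2$.

Let $\mathcal A_+$ be the set of $A$ for which $g$ vanishes while $g'<0$. It contains $0$. It is also open, because membership is equivalent to $g'^2>2C(1+A)g^\gamma$ at some point.

The two sets are disjoint, so some $A>0$ belongs to neither. For this $A$, both $g$ and $g'$ vanish at some $t_*<\pi/2$. Extend $g$ by zero for $t\ge t_*$.

\medskip
\emph{Step 4: the operator.} Define
$$F(M)=\min\Big\{\tr M,\ \frac{\tr M+A\,\mathcal G(M)/\tau_1}{1+A}\Big\}.$$
This operator is uniformly elliptic and positively homogeneous. On $(0,t_1]$, the first entry of the minimum equals $1$ and the second is at least $1$. On $[t_1,t_*)$, by \eqref{G} and \eqref{layer}, the second entry equals $1$ and the first is at least $1$. Hence $F(D^2u)=f(u)$ in $\{u>0\}$.

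The function $u$ is $C^1$ and vanishes on $\{x_3=0\}$. Its free boundary is the cone $\{x_3=|x|\sin t_*\}\setminus\{0\}$. \qed

\end{document}
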